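\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasimode restriction estimates: a short proof]
{A short proof of the sharp $L^p$ quasimode restriction estimates in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Ryu determined the sharp $L^q$ bounds, $2\le q\le 4$, for a semiclassical quasimode restricted to an arbitrary smooth curve in a surface. We give a short proof of their theorem, including its optimality. The main step is to split the restricted propagator into two pieces, according to the direction in which the bicharacteristics cross the curve. Each piece is then estimated by van der Corput's lemma and Schur's test. No dyadic decomposition is needed, and odd and even orders of contact are treated alike.
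\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a smooth Riemannian surface without boundary, and let $P=P(h)$, $0<h\le h_0$, be a semiclassical pseudodifferential operator on $M$ with real principal symbol $p$. An \emph{$O(h)$ quasimode} of $P$ is a family $f=f(h)$ with
\begin{equation}\label{e:quasimode}
\|f\|_{L^2(M)}=1,\qquad \|Pf\|_{L^2(M)}=O(h).
\end{equation}
We are interested in the size of $f$ on a smooth curve $\gamma:I_0\to M$, parametrized by arc length on a compact interval $I_0$. For $q\ge4$ the optimal $L^q(\gamma)$ bound is the same for all curves. For $2\le q<4$ it depends on how closely $\gamma$ can follow the classical trajectories. Oh and Ryu \cite{OR} found this dependence exactly, and the purpose of this article is to give a simpler proof of their result.

\subsubsection*{Restriction estimates for the Laplacian}
Suppose first that $M$ is compact, and let $\Pi_\lambda$ be the spectral projection of $\sqrt{-\Delta}$ onto $[\lambda-1,\lambda+1]$. Burq-G\'erard-Tzvetkov \cite{BGT07} showed that, for $2\le q\le 4$, the norm of $\Pi_\lambda:L^2(M)\to L^q(\gamma)$ is $O(\lambda^{1/4})$. They improved this to $O(\lambda^{1/3-1/(3q)})$ when the geodesic curvature of $\gamma$ does not vanish; see also Tataru \cite{Tat98}. Hu \cite{Hu09} treated curves with a flat point of finite order on the flat torus. For later work on fractal sets and on tubes around curves, we refer to Gao-Miao-Xi \cite{GMX}.

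For $\sigma\in\{1,2,\dots\}\cup\{\infty\}$, put
\begin{equation}\label{d:rho}
\rho(q,\sigma):=\frac{1+\sigma-2/q}{2(2\sigma+1)}
=\frac14-\frac{1}{2\sigma+1}\Big(\frac1q-\frac14\Big),
\qquad \rho(q,\infty):=\frac14 .
\end{equation}
This exponent is affine in $1/q$. For $2\le q\le4$, it is positive and nondecreasing in $\sigma$.

\begin{thm}[\cite{OR}]\label{thm:lap}
Let $M$ be compact, and let $\sigma$ be the maximal order of contact of $\gamma$ with geodesics. Then
\begin{equation}\label{e:lap}
\|\Pi_\lambda\|_{L^2(M)\to L^q(\gamma)}\le C\lambda^{\rho(q,\sigma)},\qquad \lambda\ge1,\quad 2\le q\le 4 .
\end{equation}
For no $\gamma$ can the exponent be lowered. When $M=\mathbb S^2$, it cannot be lowered even for individual eigenfunctions.
\end{thm}

\subsubsection*{Restriction estimates for general operators}
Theorem \ref{thm:lap} is a consequence of a result on quasimodes. Fix a compact set $K\subset T^*M$.

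\begin{defn}
A quasimode $f$ is \emph{localized in $K$} if, for some $\chi\in C_c^\infty(T^*M)$ supported in the interior of $K$,
\begin{equation}\label{e:loc}
f=\chi^w(x,hD)f+O_{\mathcal S}(h^\infty).
\end{equation}
The symbol $p$ is \emph{admissible} if the following hold at each $(x,\xi)\in K$ with $p(x,\xi)=0$.
\begin{itemize}
\item[(A1)] $\partial_\xi p(x,\xi)\ne0$.
\item[(A2)] The curve $\{p(x,\cdot)=0\}\subset T_x^*M$ has definite second fundamental form, that is, nonzero curvature, at $\xi$.
\end{itemize}
\end{defn}

Let $m=(\gamma(r),\xi)\in K$ with $p(m)=0$, and let $z_s(m)$ be the projection to $M$ of the bicharacteristic of $p$ starting at $m$. The \emph{order of contact} $k(r,\xi)$ is the supremum of the integers $j\ge0$ such that some reparametrization of $\gamma$ near $r$ has the same $j$-jet as $s\mapsto z_s(m)$ at $s=0$. At an endpoint of $I_0$ we use any smooth extension of $\gamma$. Set
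\[
\sigma=\sigma_{\gamma,p}:=\sup k(r,\xi),
\]
the supremum being over all such $(r,\xi)$. In Theorem \ref{thm:lap}, $\sigma$ is this number for $p=|\xi|_x^2-1$ and $K=\{|\xi|_x\le2\}$.

Tacy \cite{Tac10} proved the bound $h^{-1/4}$ for all curves and settled the case without tangencies. Hassell-Tacy \cite{HT12} obtained the improvement for $\sigma=1$. The general statement is the main theorem of \cite{OR}.

\begin{thm}[\cite{OR}]\label{thm:main}
Let $p$ be admissible, $\sigma=\sigma_{\gamma,p}\ge1$, $2\le q\le4$, and let $h_0$ be small.
\begin{itemize}
\item[(i)] Every $O(h)$ quasimode $f$ localized in $K$ satisfies
\begin{equation}\label{e:main}
\|f\|_{L^q(\gamma)}\le Ch^{-\rho(q,\sigma)},\qquad 0<h\le h_0 .
\end{equation}
Here $C$ depends on $f$ only through the constants in \eqref{e:quasimode} and \eqref{e:loc}.
\item[(ii)] The order $\sigma$ is attained at some point $m_0\in K$. For every compact neighborhood $K'$ of $m_0$, there is an $O(h)$ quasimode $g$, localized in $K'$, such that as $h\to0$
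\[
\|g\|_{L^q(\gamma)}\ge
\begin{cases}
c\,h^{-\rho(q,\sigma)}, & \text{if }\sigma<\infty,\\
c_\eps h^{-1/4+\eps}\ \text{ for every }\eps>0, & \text{if }\sigma=\infty,
\end{cases}
\]
with $c,c_\eps>0$. In particular, no exponent $\rho<\rho(q,\sigma)$ works for $g$.
\end{itemize}
\end{thm}

\begin{rem}
If $m_0$ is an interior point of $K$, one can take $K'=K$. If $\sigma$ is attained only on $\partial K$, quasimodes localized in $K$ meet only lower orders of contact, so the cutoff of $g$ has to be allowed to reach slightly beyond $K$. The same freedom is used in \cite[Proposition 5.1]{OR}.
\end{rem}

\subsubsection*{Our strategy}
The proof in \cite{OR} estimates a kernel on $\gamma\times\gamma$ whose phase comes from stationary phase and is singular on the diagonal. The kernel is decomposed dyadically, the mixed Hessian of the phase is approximated by explicit polynomials, and the roots of these polynomials are studied separately for odd and even $\sigma$.

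We work on the frequency side instead. Following Koch-Tataru-Zworski \cite{KTZ07} and Tacy \cite{Tac10}, we factor the symbol and use the coordinate $t$ along $\gamma$ as time. The propagator restricted to $\gamma$ is then a one-dimensional oscillatory integral operator $T$ with a smooth phase $\psi(t,\eta)$. Up to a nonzero factor, $\nu=\partial_t\partial_\eta\psi$ is the normal velocity with which a trajectory crosses $\gamma$. Condition (A2) gives $\partial_\eta\nu\neq0$, and contact of order $k$ gives $\partial_t^k\nu\ne0$ (Lemma \ref{lem:phase}). We write $T=T_++T_-$ according to the sign of $\nu$. For $1\le k<\infty$, van der Corput's lemma bounds the kernels of $T_\pm^*T_\pm$ by a constant times
\[
\min\Big\{\frac{h}{|\eta-\eta'|^{2}},\ \Big(\frac{h}{|\eta-\eta'|}\Big)^{\frac1{k+1}}\Big\},
\]
and integrating in $\eta'$ gives the sharp $L^2$ estimate. Optimality follows from a Knapp-type example, as in \cite{BGT07, OR}.

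The $L^2$ bound for $T$ is not new as a statement. It is a one-dimensional case of Comech's theorem on one-sided folds \cite{Com99}, and it also falls under the Newton polygon estimates of Phong-Stein \cite{PS97}, Rychkov \cite{Ryc01} and Greenblatt \cite{Gre05}. Fold estimates were applied to restriction problems in \cite{Hu09, HT12}. We use none of these results. Separating the two sides of the curve $\{\nu=0\}$ is familiar from the decompositions of Phong-Stein and Comech, where it is accompanied by dyadic localization and almost orthogonality. The point here, which I have not seen elsewhere, is that this separation alone suffices. Our $L^4$ bound is the usual $TT^*$ argument of \cite{BGT07, Tac10}.

The only tools quoted without proof are the basic semiclassical calculus, the short-time parametrix, van der Corput's lemma, Schur's test and the Hardy-Littlewood-Sobolev inequality.

\subsubsection*{Notations}
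We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $h$. The unitary semiclassical Fourier transform on $\R$ is $\mathcal F_hv(\eta)=(2\pi h)^{-1/2}\int e^{-iy\eta/h}v(y)\,dy$. For a function $u(t,y)$, we write $u(t)=u(t,\cdot)$.

\section{Order of contact and the phase of the propagator}\label{sec:contact}

\subsection{Basic facts}
For $\chi\in C_c^\infty(T^*M)$ supported over a chart, let $\Op(\chi)=\vartheta\,\chi^w(x,hD)\,\vartheta$, where $\vartheta$ is a cutoff in the chart equal to $1$ near the projection of $\supp\chi$. The letter $R$ denotes compactly microlocalized operators. In charts, and up to $O(h^\infty)$ smoothing errors, these are quantizations of symbols bounded in $C_c^\infty$. We use the following standard facts; see \cite[Chapters 4 and 14]{Zwo12} and \cite[Section 2]{KTZ07}.
\begin{itemize}
\item[(S1)] Let $Q$ be a semiclassical pseudodifferential operator with principal symbol $q_0$. Then $Q\Op(\chi)$ and $\Op(\chi)Q$ are of the form $\Op(q_0\chi)+hR$. Both are $O(h^\infty)$ if the full symbol of $Q$ vanishes near $\supp\chi$.
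\item[(S2)] $\|R\|_{L^2\to L^2}\lesssim1$ and $\|\partial^\alpha R\|_{L^2\to L^\infty}\lesssim h^{-1-|\alpha|}$.
\item[(S3)] Uniformly for real $\Phi$ in a bounded subset of $C^\infty$ and $\beta$ in a bounded subset of $C_c^\infty$,
\[
\Op(\chi)(e^{i\Phi/h}\beta)=e^{i\Phi/h}\chi(x,\partial_x\Phi)\beta+O_{L^\infty}(h).
\]
\end{itemize}

\subsection{Factorization and parametrix}\label{ssec:factor}
Let $m_0\in K$ be a zero of $p$ lying over an embedded arc of $\gamma$. Choose coordinates $x=(t,y)$, with dual variables $(\tau,\eta)$, in which the arc lies in $\{y=0\}$ and $m_0=(0,0,\tau_0,\eta_0)$. By (A1), after replacing $t$ with $t+y$ if necessary, we have $\partial_\tau p(m_0)\ne0$. Hence, near $m_0$,
\begin{equation}\label{e:factor}
p=e(t,y,\tau,\eta)\big(\tau+a(t,y,\eta)\big),\qquad e\neq0,
\end{equation}
with $a$ real. We extend $a$ to a real function in $C_c^\infty(\R^3)$. The curve in (A2) is the graph $\tau=-a(0,0,\eta)$, so
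\begin{equation}\label{e:curv}
\partial_\eta^2a(0,0,\eta_0)\ne0 .
\end{equation}

Put $L=hD_t+a^w(t,y,hD_y)$. The operators $a^w(t,y,hD_y)$ are bounded and self-adjoint on $L^2(\R)$, so the propagator defined by $LU(\cdot,s)=0$, $U(s,s)=I$ is unitary. Fix $\zeta\in C_c^\infty(\R^2)$ equal to $1$ near $(0,\eta_0)$, and write $\zeta^w=\zeta^w(y,hD_y)$. We recall the WKB parametrix, with the initial time as a parameter.

\begin{prop}[{\cite[Proposition 4.2]{KTZ07}, \cite[Section 10.2]{Zwo12}}]\label{prop:wkb}
There is $\delta_0>0$ such that, uniformly for $|t|,|s|\le\delta_0$,
\begin{gather*}
U(t,s)\zeta^w=W(t,s)+O_{L^2\to L^2}(h^\infty),\\
W(t,s)v(y)=(2\pi h)^{-1/2}\int e^{i\phi(t,s,y,\eta)/h}\,b(t,s,y,\eta;h)\,\mathcal F_hv(\eta)\,d\eta .
\end{gather*}
Here $\phi$ is the smooth real solution of
\begin{equation}\label{e:eikonal}
\partial_t\phi+a(t,y,\partial_y\phi)=0,\qquad \phi(s,s,y,\eta)=y\eta .
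\end{equation}
The amplitude $b$ is bounded in $C^\infty$ uniformly in $h$, vanishes for $(y,\eta)$ outside a fixed compact set, and satisfies $b(s,s,y,\eta;h)=\zeta(y,\eta)+O(h)$.
\end{prop}

\subsection{Order of contact}
Let $k$ be the order of contact at $m_0$. For $j\ge0$,
\begin{equation}\label{e:contact}
k\ge j\quad\Longleftrightarrow\quad y(z_s(m_0))=O(s^{j+1}).
\end{equation}
Indeed, reparametrizations of the arc lie in $\{y=0\}$, and $s\mapsto(t(z_s(m_0)),0)$ is one of them. In terms of the Hamilton vector field $H_p$, \eqref{e:contact} says that $H_p^iy(m_0)=0$ for $0\le i\le j$. Thus the sets $\{(r,\xi):k(r,\xi)\ge j\}$ are compact. They are also nested, so the supremum $\sigma$ is attained, whether it is finite or not.

The next lemma contains all the geometry we need. Write $\phi_0(t,y,\eta)=\phi(t,0,y,\eta)$.

\begin{lem}\label{lem:phase}
We have $\partial_t\partial_\eta^2\phi_0(0,0,\eta_0)\ne0$. Moreover, $t\mapsto\partial_\eta\phi_0(t,0,\eta_0)$ vanishes at $t=0$ to order exactly $k+1$, and to infinite order if $k=\infty$.
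\end{lem}

\begin{proof}
By \eqref{e:eikonal}, $\partial_t\phi_0(0,y,\eta)=-a(0,y,\eta)$. So the first assertion is \eqref{e:curv}.

For the second, let $Y(t)$ and $N(t)$ be defined by
\[
Y'=\partial_\eta a(t,Y,N),\qquad N=\partial_y\phi_0(t,Y,\eta_0),\qquad Y(0)=0 .
\]
Then $N(0)=\eta_0$, and differentiating \eqref{e:eikonal} in $y$ gives $N'=-\partial_ya(t,Y,N)$. Hence $(t,Y(t))$ is the projection of the bicharacteristic of $\tau+a$ through $m_0$. Since $H_p=eH_{\tau+a}$ on $\{p=0\}$, it is a reparametrization of $z_s(m_0)$. By \eqref{e:contact}, $Y$ vanishes at $0$ to order exactly $k+1$.

Differentiating \eqref{e:eikonal} in $\eta$ shows that $\partial_\eta\phi_0(t,Y(t),\eta_0)$ is constant in $t$. Its value at $t=0$ is $Y(0)=0$. As $\partial_y\partial_\eta\phi_0=1$ at $t=0$, we obtain
\[
\partial_\eta\phi_0(t,y,\eta_0)=\big(y-Y(t)\big)\,e_1(t,y),
\]
with $e_1$ smooth and $e_1(0,0)=1$. Now set $y=0$.
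\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

In this section we deduce Theorem \ref{thm:main}(i) from the following estimate, which is proved in Section \ref{sec:osc}.

\begin{prop}\label{prop:osc}
Let $I,J$ be compact intervals of length at most $1$, and let $0<h\le1$. Let $\psi,\beta\in C^\infty(I\times J)$, with $\psi$ real, and define
\[
Tv(t)=\int_Je^{i\psi(t,\eta)/h}\beta(t,\eta)v(\eta)\,d\eta,\qquad t\in I .
\]
Assume that $|\partial_t\partial_\eta^2\psi|\ge c>0$ on $I\times J$.
\begin{itemize}
\item[(i)] We have $\|T\|_{L^2(J)\to L^4(I)}\lesssim h^{1/4}$.
\item[(ii)] Assume also that $|\partial_t^{k+1}\partial_\eta\psi|\ge c$ on $I\times J$ for an integer $k\ge0$. Then
\[
\|T\|_{L^2(J)\to L^2(I)}\lesssim
\begin{cases}
h^{\frac{k+1}{2(2k+1)}}, & k\ge1,\\
h^{\frac13}, & k=0 .
\end{cases}
\]
\end{itemize}
The constants depend only on $c$, $k$ and upper bounds for $\|\psi\|_{C^3}$ and $\|\beta\|_{C^1}$.
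\end{prop}

The bound for $k=0$ is not optimal, but it equals the bound for $k=1$, which is enough.

\subsection{Localization}
Since $\rho(q,\sigma)$ is affine in $1/q$, H\"older's inequality reduces \eqref{e:main} to $q=2$ and $q=4$. When $\sigma=\infty$, it reduces \eqref{e:main} to $q=4$ alone. Cutting $I_0$ into finitely many pieces, we may assume that $\gamma$ is embedded and that all its orders of contact are at most $\sigma$.

It suffices to show that every $m_0\in K$ has a neighborhood $V$ such that
\begin{equation}\label{e:local}
\|\Op(\chi_0)f\|_{L^q(\gamma)}\lesssim h^{-\rho(q,\sigma)}\qquad\text{for each }\chi_0\in C_c^\infty(V).
\end{equation}
To see this, take finitely many such cutoffs $\chi_j$ with $\sum_j\chi_j=1$ near $K$. By \eqref{e:loc} and (S1),
\[
f=\sum_j\Op(\chi_j)f+hRf+O(h^\infty),
\]
and $\|hRf\|_{L^\infty}\lesssim1$ by (S2).

If $m_0$ does not lie over $\gamma$, we can arrange that $\Op(\chi_0)f$ vanishes on $\gamma$. If $p(m_0)\neq0$, we choose $V$ on which $p\ne0$. Then $\Op(\chi_0)f=\Op(\chi_0/p)Pf+hRf$, which is $O(1)$ in $L^\infty$ by (S2). So it remains to prove \eqref{e:local} when $m_0$ is as in Section \ref{ssec:factor}. Let $k\le\sigma$ be the order of contact at $m_0$.

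\subsection{Reduction to the oscillatory integral}
Set $\psi_s(t,\eta)=\phi(t,s,0,\eta)$, $I=[-\delta,\delta]$ and $J=[\eta_0-\delta,\eta_0+\delta]$. By Lemma \ref{lem:phase} and continuity, we can fix $0<\delta<\min(\delta_0,1/2)$ and $c>0$ so that, for all $s\in I$,
\begin{equation}\label{e:hyp}
|\partial_t\partial_\eta^2\psi_s|\ge c\qquad\text{and, if $k<\infty$,}\qquad|\partial_t^{k+1}\partial_\eta\psi_s|\ge c\qquad\text{on }I\times J .
\end{equation}
Let $\omega\in C_c^\infty(J)$ equal $1$ near $\eta_0$. Choose $V$ so small that \eqref{e:factor} holds and $\zeta(y,\eta)\omega(\eta)=1$ on $V$, and so that $u:=\Op(\chi_0)f$ is supported in $\{|t|<\delta\}$.

By (S1) and \eqref{e:factor}, $Lu=\Op(\chi_0/e)Pf+hRf$. Therefore $F:=h^{-1}Lu$ is bounded in $L^2(\R^2)$. Put $G=\omega(hD_y)F$. Then $\|G\|_{L^2(\R^2)}\lesssim1$, and $F=\zeta^wG+O_{L^2}(h^\infty)$ by (S1). Duhamel's formula and Proposition \ref{prop:wkb} give, for $t\in I$,
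\begin{equation}\label{e:duhamel}
u(t)=i\int_{-\delta}^tU(t,s)F(s)\,ds=i\int_{-\delta}^tW(t,s)G(s)\,ds+\mathcal E(t),
\end{equation}
where $\sup_{t\in I}\|\mathcal E(t)\|_{L^2}=O(h^\infty)$.

The error is also negligible pointwise. Indeed, $u$ and the last integral in \eqref{e:duhamel} have support in a fixed bounded set. Their $y$-derivatives are $O(h^{-2})$, by (S2) and by the formula for $W$, respectively. Hence
\[
\|\mathcal E(t)\|_{L^\infty}^2\le2\|\mathcal E(t)\|_{L^2}\|\partial_y\mathcal E(t)\|_{L^2}=O(h^\infty).
\]

Let $T_s$ be the operator in Proposition \ref{prop:osc} with phase $\psi_s$ and amplitude $b(t,s,0,\eta;h)$. The function $\mathcal F_hG(s)$ is supported in $J$. So we may set $y=0$ in \eqref{e:duhamel} and use Minkowski's inequality to get
\begin{align*}
\|u(\cdot,0)\|_{L^q(I)}
&\lesssim h^{-1/2}\int_I\|T_s\mathcal F_hG(s)\|_{L^q(I)}\,ds+O(h^\infty)\\
&\lesssim h^{-1/2}\sup_{s\in I}\|T_s\|_{L^2(J)\to L^q(I)}+O(h^\infty).
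\end{align*}
By \eqref{e:hyp}, Proposition \ref{prop:osc} applies uniformly in $s$. For $q=4$ we obtain $h^{-1/4}$. For $q=2$ and $\sigma<\infty$, put $k_1=\max(k,1)\le\sigma$. We obtain
\[
h^{-\frac12+\frac{k_1+1}{2(2k_1+1)}}=h^{-\rho(2,k_1)}\le h^{-\rho(2,\sigma)} .
\]
This proves \eqref{e:local}, and with it Theorem \ref{thm:main}(i).\qed

\section{Proof of Proposition \ref{prop:osc}}\label{sec:osc}

We use van der Corput's lemma in the following form \cite[Chapter VIII, \S1.2]{Ste93}. Let $\Theta$ be real and smooth, with $|\Theta^{(j)}|\ge\Lambda>0$ on an interval $I'$. Suppose that $j\ge2$, or that $j=1$ and $\Theta'$ is monotone. Then
\begin{equation}\label{e:vdc}
\Big|\int_{I'}e^{i\Theta/h}B\,dt\Big|\le C_j\Big(\frac h\Lambda\Big)^{1/j}\big(\|B\|_{L^\infty(I')}+\|B'\|_{L^1(I')}\big).
\end{equation}
Throughout, $\nu=\partial_t\partial_\eta\psi$. Note that $\partial_\eta\nu$, and in part (ii) also $\partial_t^k\nu$, has constant sign on $I\times J$.

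\subsection{The $L^4$ estimate}
The kernel of $TT^*$ at $(t,t')$ is an oscillatory integral over $J$ with phase $\psi(t,\eta)-\psi(t',\eta)$. The second $\eta$-derivative of this phase has size at least $c|t-t'|$. By \eqref{e:vdc}, the kernel is $O(h^{1/2}|t-t'|^{-1/2})$. Convolution with $|t|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$, by the Hardy-Littlewood-Sobolev inequality. Thus $\|TT^*\|_{L^{4/3}\to L^4}\lesssim h^{1/2}$, which proves (i).

\subsection{The $L^2$ estimate}
For $\eta\ne\eta'$ in $J$, put
\[
r=|\eta-\eta'|,\qquad \Theta(t)=\psi(t,\eta')-\psi(t,\eta),\qquad B(t)=\overline{\beta(t,\eta)}\beta(t,\eta').
\]
Then
\begin{equation}\label{e:theta}
\Theta'(t)=\int_\eta^{\eta'}\nu(t,w)\,dw,\qquad\text{and hence}\qquad|\Theta^{(k+1)}|\ge cr\quad\text{on }I.
\end{equation}

\subsubsection*{When $k=0$}
Here $|\Theta'|\ge cr$ and $|\Theta''|\lesssim r$. One integration by parts shows that the kernel $\int_Ie^{i\Theta/h}B\,dt$ of $T^*T$ is bounded by a constant times $\min(1,h/r)\le(h/r)^{2/3}$. Schur's test gives $\|T^*T\|\lesssim h^{2/3}$.

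\subsubsection*{When $k\ge1$}
By Rolle's theorem, $\nu(\cdot,\eta)$ has at most $k$ zeros for each $\eta$. In particular $\{\nu=0\}$ is a null set. So $T=T_++T_-$, where $T_\pm$ is obtained by restricting the kernel of $T$ to $\{\pm\nu>0\}$. The kernel of $T_\pm^*T_\pm$ is
\[
\mathcal K_\pm(\eta,\eta')=\int_{E_\pm}e^{i\Theta/h}B\,dt,\qquad
E_\pm=\{t\in I:\ \pm\nu(t,\eta)>0,\ \pm\nu(t,\eta')>0\}.
\]
The splitting rules out cancellation in the integral in \eqref{e:theta}. Indeed, let $t\in E_\pm$. The function $\pm\nu(t,\cdot)$ is positive at $\eta$ and at $\eta'$, and it is monotone with slope of size at least $c$. Let $\eta_*\in\{\eta,\eta'\}$ be the point where it is smaller. Then $\pm\nu(t,w)\ge c|w-\eta_*|$ for $w$ between $\eta$ and $\eta'$. Integrating, we find
\begin{equation}\label{e:key}
|\Theta'(t)|\ge\frac c2\,r^2,\qquad t\in E_\pm .
\end{equation}

By \eqref{e:theta} and Rolle's theorem, $\Theta''$ has at most $k-1$ zeros. Remove from $I$ these points and the zeros of $\nu(\cdot,\eta)$ and $\nu(\cdot,\eta')$. We see that, up to a finite set, $E_\pm$ is a union of at most $3k$ disjoint intervals on each of which $\Theta'$ is monotone. On each interval we apply \eqref{e:vdc} twice: with $j=1$, using \eqref{e:key}, and with $j=k+1$, using \eqref{e:theta}. The result is
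\[
|\mathcal K_\pm(\eta,\eta')|\lesssim\min\Big\{\frac h{r^2},\ \Big(\frac hr\Big)^{\frac1{k+1}}\Big\}.
\]
With $\mu=h^{k/(2k+1)}$, Schur's test now yields
\[
\|T_\pm\|^2\lesssim\int_0^\mu\Big(\frac hr\Big)^{\frac1{k+1}}dr+\int_\mu^\infty\frac h{r^2}\,dr
\lesssim h^{\frac1{k+1}}\mu^{\frac k{k+1}}+\frac h\mu=2h^{\frac{k+1}{2k+1}} .
\]
This proves (ii).\qed

\section{On the optimality of the estimates}\label{sec:optimal}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
We saw in Section \ref{sec:contact} that the order of contact equals $\sigma$ at some point $m_0\in K$. We use the notation of Section \ref{ssec:factor} at this point. Set
\[
\mu=h^{\frac{\sigma}{2\sigma+1}}\quad\text{if }\sigma<\infty,\qquad \mu=h^{\frac12}\quad\text{if }\sigma=\infty .
\]
Define $v\in L^2(\R)$, of norm $1$, by $\mathcal F_hv=\mu^{-1/2}\mathbf 1_{[\eta_0,\eta_0+\mu]}$. Let $\theta\in C_c^\infty((-\delta_0,\delta_0))$ equal $1$ near $0$. Let $\chi_1$ be a cutoff equal to $1$ near $m_0$, supported in the interior of $K'$ and in the region where \eqref{e:factor} holds. We put
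\[
w(t)=\theta(t)\,U(t,0)\zeta^wv,\qquad g=\Op(\chi_1)w .
\]
By (S1), $g$ satisfies \eqref{e:loc} for any cutoff $\chi$ equal to $1$ near $\supp\chi_1$. Since $U$ is unitary, $\|w\|_{L^2}\lesssim1$ and $\|Lw\|_{L^2}\lesssim h$. Also, $Pg=\Op(e\chi_1)Lw+hRw$ and $Lg=\Op(\chi_1)Lw+hRw$. Therefore
\begin{equation}\label{e:gquasi}
\|g\|_{L^2}\lesssim1,\qquad\|Pg\|_{L^2}+\|Lg\|_{L^2}\lesssim h .
\end{equation}

We next bound $g$ from below near the origin. Let $j=\sigma$ if $\sigma<\infty$, and let $j\ge1$ be any integer if $\sigma=\infty$. With $\ell=h^{1/(2j+1)}$, we have in both cases
\begin{equation}\label{e:scales}
\mu\ell^{j+1}\le h,\qquad\mu^2\ell\le h .
\end{equation}
For a small constant $c_0\in(0,1)$, consider the box
\[
\mathcal B=\{(t,y):|t|\le c_0\ell,\ |y|\le c_0h/\mu\},
\]
which shrinks to the origin as $h\to0$. By Proposition \ref{prop:wkb}, (S2) and (S3),
\begin{equation}\label{e:gformula}
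g(t,y)=(2\pi h\mu)^{-1/2}\int_{\eta_0}^{\eta_0+\mu}e^{i\phi_0(t,y,\eta)/h}\big(1+o(1)\big)\,d\eta+O(h^\infty)
\end{equation}
uniformly on $\mathcal B$. Here we used that the amplitude is $\chi_1(x,\partial_x\phi_0)\,\theta\,b+O(h)$ and that $\partial_x\phi_0(0,0,\eta_0)=(\tau_0,\eta_0)$.

By Lemma \ref{lem:phase}, $|\partial_\eta\phi_0(t,y,\eta_0)|\lesssim|y|+|t|^{j+1}$. Moreover $|\partial_\eta^2\phi_0|\lesssim|t|$, because $\phi_0=y\eta$ at $t=0$. For $(t,y)\in\mathcal B$ and $0\le\eta-\eta_0\le\mu$, Taylor's formula and \eqref{e:scales} give
\[
|\phi_0(t,y,\eta)-\phi_0(t,y,\eta_0)|\lesssim\mu|y|+\mu|t|^{j+1}+\mu^2|t|\le 3c_0h .
\]
Fix $c_0$ so that the left side is at most $h/2$. After the factor $e^{i\phi_0(t,y,\eta_0)/h}$ is taken out, the integrand in \eqref{e:gformula} has real part at least $1/2$ for small $h$. Hence
\begin{equation}\label{e:glower}
|g|\gtrsim(\mu/h)^{1/2}\qquad\text{on }\mathcal B .
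\end{equation}

In particular $\|g(0)\|_{L^2(\R)}\gtrsim1$. Since $a^w$ is self-adjoint,
\[
\frac d{dt}\|g(t)\|_{L^2(\R)}^2=2\operatorname{Re}\big\langle ih^{-1}(Lg)(t),g(t)\big\rangle .
\]
Integrating over $t<0$ and using \eqref{e:gquasi}, we get
\[
1\lesssim\|g(0)\|_{L^2(\R)}^2\le2h^{-1}\|Lg\|_{L^2}\|g\|_{L^2}\lesssim\|g\|_{L^2}.
\]
Thus $\|g\|_{L^2(M)}$ is comparable to $1$, and after normalization $g$ is an $O(h)$ quasimode localized in $K'$.

Finally, $\gamma$ contains at least one of the two segments $\{0\le\pm t\le c_0\ell,\ y=0\}$. So \eqref{e:glower} gives
\[
\|g\|_{L^q(\gamma)}\gtrsim(\mu/h)^{1/2}\ell^{1/q}.
\]
If $\sigma<\infty$, the right side is $h^{-\rho(q,\sigma)}$. If $\sigma=\infty$, it is $h^{-\frac14+\frac1{q(2j+1)}}$, where $j$ is arbitrary and $g$ does not depend on $j$. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:lap}}
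Take $h=\lambda^{-1}$, $P=-h^2\Delta-1$ and $K=\{|\xi|_x\le2\}$. The symbol is admissible and $\sigma\ge1$. For bounded $\lambda$, \eqref{e:lap} is clear. For large $\lambda$, let $f=\Pi_\lambda f$ have norm $1$. Then $\|Pf\|_{L^2}\lesssim h$, and $f=\omega(-h^2\Delta)f$ for a fixed $\omega\in C_c^\infty((1/2,2))$ equal to $1$ near $1$. The operator $\omega(-h^2\Delta)$ is pseudodifferential and microlocalized in $\{1/2\le|\xi|_x^2\le2\}$; see \cite[Section 14.3]{Zwo12}. So \eqref{e:loc} holds uniformly in $f$, and \eqref{e:lap} follows from \eqref{e:main}.

Suppose now that \eqref{e:lap} holds with an exponent $\rho<\rho(q,\sigma)$. We may assume $0\le\rho<1/4$. Let $g$ be the quasimode of Theorem \ref{thm:main}(ii). For $n\ge1$, let $g_n$ be its projection onto the spectral interval $[n-1,n)$ of $\sqrt{-\Delta}$. Since $h^{-1}|h^2\kappa^2-1|\ge|\kappa-\lambda|$ for $\kappa\ge0$, \eqref{e:quasimode} implies
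\[
\sum_{n\ge1}(1+|n-\lambda|)^2\|g_n\|_{L^2}^2\lesssim1 .
\]
By the Cauchy-Schwarz inequality and $n\le\lambda(1+|n-\lambda|)$,
\[
\|g\|_{L^q(\gamma)}\lesssim\sum_{n\ge1}n^\rho\|g_n\|_{L^2}
\lesssim\Big(\sum_{n\ge1}\frac{n^{2\rho}}{(1+|n-\lambda|)^2}\Big)^{1/2}\lesssim\lambda^\rho .
\]
This contradicts Theorem \ref{thm:main}(ii). On $\mathbb S^2$, each interval $[n-1,n)$ contains exactly one eigenvalue of $\sqrt{-\Delta}$, namely $\sqrt{n(n-1)}$. Each nonzero $g_n$ is then an eigenfunction, so the same contradiction arises if the improved bound is assumed only for eigenfunctions.\qed

\end{document}
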